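\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Lip}{\operatorname{Lip}_c}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Separation of singularities in Bergman spaces:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $0<p<\infty$, all pairs of open sets in the plane whose Bergman spaces satisfy $A^p(\Omega_1\cap\Omega_2)=A^p(\Omega_1)+A^p(\Omega_2)$. For $p\ge2$ the criterion is an inequality between capacities. For $p<2$ it is a Euclidean condition, unless $2/p$ is an integer; then it says that $\Omega_1\setminus\Omega_2$ and $\Omega_2\setminus\Omega_1$ are at positive hyperbolic distance in $\Omega_1\cup\Omega_2$. We also find the exponents for which the problem for $n$ sets reduces to that for pairs, and we solve it for all finite families of convex sets. This extends the theorem of Hartmann and Orsoni on convex polygons and answers their question about $A^1$.
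\end{abstract}

\section{Introduction}

For an open set $V\subset\C$ and $0<p<\infty$, the Bergman space $A^p(V)$ consists of the holomorphic functions on $V$ which are $p$-integrable for the area measure $dA$. Let $\Omega_1,\dots,\Omega_n$ be open sets with non-empty intersection $\Omega$. We say that they \emph{separate in $A^p$} if
\[
A^p(\Omega)=A^p(\Omega_1)+\dots+A^p(\Omega_n),
\]
the functions on the right being restricted to $\Omega$. The separation of singularities problem asks when this happens.

Without growth conditions, a decomposition always exists by a theorem of Aronszajn \cite{Ar}, a special case of which goes back to Poincar\'e. For bounded functions the answer depends on the geometry, as shown by Havin and Nersessian \cite{HN} and by Havin, Nersessian and Ortega-Cerd\`a \cite{HNO}. The latter paper proves in particular that, for two smooth arcs in a half plane which are tangent to its boundary at a common end point, bounded separation is equivalent to hyperbolic separation of the arcs.

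In Bergman spaces the problem was studied by Hartmann and Orsoni \cite{HO}, for $1<p<\infty$. Their main theorem states that half planes separate in $A^p$ when they intersect in a bounded convex polygon. They also treat sectors, certain pairs with $\dist(\Omega_1\setminus\Omega_2,\Omega_2\setminus\Omega_1)>0$, and two convex sets with bounded intersection whose boundaries meet in finitely many points and arcs. Together with \cite{Or}, the case of a square identifies the reachable space of the one-dimensional heat equation. They ask what happens in $A^1$, where the Bergman projection is not available, and in the Smirnov space $E^1$.

We have two aims. The first is to replace these sufficient conditions by a characterization, valid for all pairs of open sets and all $0<p<\infty$. The second is to pass from pairs to finite families, and so to obtain the final form of the theorem on polygons.

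\subsection{Results for two open sets}

Given $\Omega_1$ and $\Omega_2$, we write
\[
U=\Omega_1\cup\Omega_2,\qquad F_j=\C\setminus\Omega_j,\qquad E_j=U\setminus\Omega_j .
\]
Thus $E_1=\Omega_2\setminus\Omega_1$ and $E_2=\Omega_1\setminus\Omega_2$ are disjoint and relatively closed in $U$, and $\C\setminus U=F_1\cap F_2$. The distance to the empty set is infinite, and $\N=\{1,2,\dots\}$.

Three conditions will appear. The first is \L ojasiewicz's regular separation with exponent one: for some $M>0$,
\begin{equation}\tag{L}\label{L}
\dist(a,F_1\cap F_2)\le M|a-b|\qquad\text{for all }a\in F_1,\ b\in F_2 .
\end{equation}
For the second, let $d_U$ be the hyperbolic distance of $U$, with curvature $-1$. It is infinite between different components, and we set $d_U=0$ if $U$ omits fewer than two points. The condition is
\begin{equation}\tag{H}\label{H}
d_U(E_1,E_2)>0 .
\end{equation}
For the third, let $\Lip(V)$ denote the real Lipschitz functions with compact support in $V$. For a compact set $K\subset V$, put
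\[
\capa_q(K,V)=\inf\Big\{\int|\nabla u|^q\,dA:\ u\in\Lip(V),\ u\ge1\text{ on }K\Big\}.
\]
The condition is that, for some $M>0$,
\begin{equation}\tag{C$_q$}\label{C}
\capa_q(K,\Omega_1)\le M\capa_q(K,U)\qquad\text{for all compact }K\subset\Omega_1\setminus\Omega_2 .
\end{equation}

Our main result needs no regularity, boundedness or connectedness.

\begin{thm}\label{main}
Let $\Omega_1,\Omega_2\subset\C$ be open sets with non-empty intersection $\Omega$.
\begin{itemize}
\item[(i)] If $0<p<2$ and $2/p\notin\N$, they separate in $A^p$ if and only if \eqref{L} holds.
\item[(ii)] If $2/p\in\{2,3,\dots\}$ and $A^p(\Omega)\ne\{0\}$, they separate in $A^p$ if and only if \eqref{H} holds.
\item[(iii)] If $1<p<\infty$ and $q=p/(p-1)$, they separate in $A^p$ if and only if \eqref{C} holds.
\end{itemize}
\end{thm}

When $A^p(\Omega)=\{0\}$ there is nothing to decompose, so all cases are covered. The exponents $p=2/k$ are special because $z^{-k}$ has the same $L^p$ mass on all dyadic annuli. For instance, the complements of $(-\infty,0]$ and $[0,\infty)$ separate in $A^p$ exactly when $2/p\notin\N$ (Section \ref{examples}).

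We call an open set \emph{simply connected} if its complement in the Riemann sphere is connected; the set itself may be disconnected. For such sets the exponents $2,1,\frac23,\frac12,\dots$ share an elementary criterion.

\begin{thm}\label{sc}
Let $2/p\in\N$. Two simply connected open sets with non-empty intersection separate in $A^p$ if and only if, for some $M>1$ and all $c\in\C$, $r>0$,
\begin{equation}\tag{A}\label{A}
\overline D(c,r)\text{ meets }F_1\text{ and }F_2\quad\Longrightarrow\quad\{r<|z-c|<Mr\}\text{ meets }F_1\cap F_2 .
\end{equation}
\end{thm}

\subsection{Finite families and convex sets}

For $S\subset\{1,\dots,n\}$ put $\Omega_S=\bigcap_{j\in S}\Omega_j$ and $F_S=\C\setminus\Omega_S$. A \emph{bipartition} of the family is a pair $(\Omega_S,\Omega_{S^c})$ with $S$ and $S^c$ non-empty. If the family separates, then so does each bipartition, by grouping terms. The converse is the next result.

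\begin{thm}\label{many}
Let $0<p<\infty$, and let $\Omega_1,\dots,\Omega_n$ be open sets with non-empty intersection. Assume that $2/p\notin\{2,3,\dots\}$, or that all the $\Omega_j$ are simply connected. Then the family separates in $A^p$ if and only if all its bipartitions do.
\end{thm}

For convex sets the dependence on $p$ disappears.

\begin{thm}\label{convex}
Let $0<p<\infty$. Convex open sets $\Omega_1,\dots,\Omega_n$ with non-empty intersection separate in $A^p$ if and only if every bipartition satisfies \eqref{L}.
\end{thm}

\begin{cor}\label{polygon}
Let $0<p<\infty$, and let $\Omega_1,\dots,\Omega_n$ be convex open sets with non-empty intersection $\Omega$. If $\Omega$ is bounded or contains an infinite open sector, then $A^p(\Omega)=\sum_jA^p(\Omega_j)$. If the $\Omega_j$ are half planes, this equality holds in no other case.
\end{cor}

The corollary contains the theorems of \cite{HO} on sectors, polygons and convex sets. It removes the finiteness assumption on $\partial\Omega_1\cap\partial\Omega_2$, and it answers the question on $A^1$ positively. We do not consider $E^1$.

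Our results leave out one case: $n\ge3$ sets, not all simply connected, with $2/p\in\{2,3,\dots\}$. We show that the reduction to bipartitions fails there for each of these exponents. For $p=1$ we show moreover that no criterion for four sets can be invariant under bi-Lipschitz maps.

Section \ref{proofs} contains the proofs of Theorems \ref{main}--\ref{many}. Convex sets and the examples are treated in Section \ref{applications}.

\section{Proof of theorems}\label{proofs}

We write $\delta_V(z)=\dist(z,\C\setminus V)$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants which may depend on $p$ and on the given family. If a pair separates, the open mapping theorem, which also applies for $p<1$, gives decompositions
\begin{equation}\label{omt}
f=f_1+f_2,\qquad\|f_j\|_{A^p(\Omega_j)}\lesssim\|f\|_{A^p(\Omega)} .
\end{equation}
If one of two sets contains the other, they separate and \eqref{L}, \eqref{H}, \eqref{C} all hold. So for pairs we may assume that $E_1$ and $E_2$ are non-empty. Then \eqref{L} implies $U\ne\C$, and it only has to be checked for $a\in E_1$, $b\in E_2$.

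\subsection{The case $p>1$}

Let $1<p<\infty$ and $q=p/(p-1)$. We use the duality between Bergman and Sobolev spaces, as in the work of Havin \cite{Ha} and Hedberg \cite{He} on mean approximation. By Weyl's lemma, $A^p(V)$ is the annihilator of $\dbar C_c^\infty(V)$; it also annihilates $\dbar\Lip(V)$. The Hahn--Banach theorem gives, for $g\in L^q(V)$,
\begin{equation}\label{dual}
\sup_{\|f\|_{A^p(V)}\le1}\Big|\int_Vfg\,dA\Big|=\inf_{w\in C_c^\infty(V)}\|g-\dbar w\|_{L^q(V)} .
\end{equation}
We also use the Calder\'on--Zygmund inequality $\|\nabla u\|_q\lesssim\|\dbar u\|_q$ for compactly supported Lipschitz functions on $\C$.

Say that a pair has the \emph{splitting property} if every $u\in\Lip(U)$ can be written
\[
u=u_1+u_2,\qquad u_j\in\Lip(\Omega_j),\qquad\|\nabla u_j\|_q\lesssim\|\nabla u\|_q .
\]
For $q=2$, such decompositions underlie Lions' analysis of the Schwarz alternating method \cite{Li}. The proof of the first lemma uses Maz'ya's truncation method \cite{Ma}.

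\begin{lem}\label{trunc}
The splitting property is equivalent to \eqref{C}.
\end{lem}

\begin{proof}
In any splitting $u_1=u$ on $E_2$, so the splitting property implies \eqref{C}.

Assume \eqref{C}. It suffices to split $u\ge0$ with $\|\nabla u\|_q=1$. The sets $K_j=E_2\cap\{u\ge2^j\}$, $j\in\mathbb Z$, are compact. The test function $\min(1,(2^{1-j}u-1)_+)$ shows that
\[
2^{(j-1)q}\capa_q(K_j,U)\le\int_{\{2^{j-1}<u<2^j\}}|\nabla u|^q\,dA .
\]
Hence $\sum_j2^{(j+1)q}\capa_q(K_j,\Omega_1)\le4^qM$.

Take $0\le\psi\in\Lip(\Omega_1)$ with $\psi\ge1$ on $E_2\cap\supp u$, and $J\in\mathbb Z$ with $2^J\|\nabla\psi\|_q\le1$. For the finitely many $j\ge J$ with $K_j\neq\emptyset$, choose $\psi_j\in\Lip(\Omega_1)$ with $\psi_j\ge1$ on $K_j$, in such a way that $\sum_j2^{(j+1)q}\|\nabla\psi_j\|_q^q\le1+4^qM$. Then
\[
v=\max\big(2^J\psi,\ \max_j2^{j+1}\psi_j\big)\in\Lip(\Omega_1)
\]
is non-negative, $\|\nabla v\|_q^q\le2+4^qM$, and $v>u$ on $E_2\cap\supp u$.

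Put $u_1=\min(u,v)$ and $u_2=(u-v)_+$. The support of $u_1$ lies in that of $v$. The support of $u_2$ lies in $\supp u\cap\{u\ge v\}$, which is a compact subset of $U\setminus E_2=\Omega_2$. This is the required splitting.
\end{proof}

\begin{lem}\label{nec}
A pair which separates in $A^p$ has the splitting property.
\end{lem}

\begin{proof}
Let $0\ne u\in\Lip(U)$. A partition of unity gives $u=u_1+u_2$ with $u_j\in\Lip(\Omega_j)$, without estimates. Note that $u_1=0$ near $E_1$ and $u_1=u$ near $E_2$. Decompose $f\in A^p(\Omega)$ as in \eqref{omt}. Since $\int_{\Omega_j}f_j\,\dbar u_j\,dA=0$,
\[
\int_\Omega f\,\dbar u_1\,dA=-\int_{E_2}f_1\,\dbar u\,dA+\int_{\Omega_2}f_2\,\dbar u\,dA .
\]
The right side is $O(\|f\|_{A^p(\Omega)}\|\nabla u\|_q)$. By \eqref{dual}, there is $w\in C_c^\infty(\Omega)$ with $\|\dbar(u_1-w)\|_{L^q(\Omega)}\lesssim\|\nabla u\|_q$. Outside $\Omega$ we have $\dbar(u_1-w)=\mathbf 1_{E_2}\dbar u$. Therefore $\|\nabla(u_1-w)\|_q\lesssim\|\nabla u\|_q$, and $u=(u_1-\operatorname{Re}w)+(u_2+\operatorname{Re}w)$ is a splitting.
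\end{proof}

We prove the converse directly for $n$ sets.

\begin{prop}\label{layer}
If all bipartitions of a family have the splitting property, then the family separates in $A^p$.
\end{prop}

\begin{proof}
We first prove the following claim: if $u_j\in\Lip(\Omega_j)$ and $\|\nabla(u_i-u_j)\|_q\le1$ for all $i,j$, then there is $u\in\Lip(\Omega)$ with $\|\nabla(u-u_1)\|_q\lesssim1$.

Let $S$ run over the non-empty proper subsets of $\{1,\dots,n\}$, and put
\[
g_S=\Big(\min_{i\in S,\ j\notin S}(u_i-u_j)\Big)_+ .
\]
Then $\|\nabla g_S\|_q\lesssim1$. At a point where $g_S\neq0$, either no $u_i$ with $i\in S$ vanishes, or no $u_j$ with $j\notin S$ does. Hence $g_S\in\Lip(\Omega_S\cup\Omega_{S^c})$. Split it as $g_S=g_S'+g_S''$, with $g_S'\in\Lip(\Omega_S)$ and $g_S''\in\Lip(\Omega_{S^c})$.

At each point, the non-zero numbers $g_S$ are the gaps between consecutive values of $u_1,\dots,u_n$, and $S$ is the set of indices above the gap. So $u_j=\min_iu_i+\sum_{S\ni j}g_S$. It follows that, for every $j$,
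\[
u:=\min_iu_i+\sum_Sg_S''=u_j-\sum_{S\ni j}g_S'+\sum_{S\not\ni j}g_S'' .
\]
All terms on the right belong to $\Lip(\Omega_j)$. Thus $\supp u\subset\Omega_j$ for every $j$, and the case $j=1$ gives the estimate. The claim is proved.

Now let $g\in L^q(\Omega)$, extended by zero, define a functional of norm at most $1$ on each $A^p(\Omega_j)$. By \eqref{dual} there are $u_j\in C_c^\infty(\Omega_j)$ with $\|g-\dbar u_j\|_{L^q(\C)}\le2$. Then $\|\nabla(u_i-u_j)\|_q\lesssim1$. The claim, applied to real and imaginary parts, gives a Lipschitz function $u$ with compact support in $\Omega$ and $\|g-\dbar u\|_q\lesssim1$. So $g$ defines a functional of norm $O(1)$ on $A^p(\Omega)$. This shows that the adjoint of the sum map $\bigoplus_jA^p(\Omega_j)\to A^p(\Omega)$ is bounded below. Hence the sum map is onto.
\end{proof}

These three statements prove Theorem \ref{main}(iii), and Theorem \ref{many} for $p>1$.

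To verify \eqref{C} we shall use Hardy's inequality
\begin{equation}\label{hardy}
\int_U|u|^q\delta_U^{-q}\,dA\lesssim\int_U|\nabla u|^q\,dA,\qquad u\in\Lip(U).
\end{equation}
It holds for an open set $U\neq\C$ in each of the following cases:
\begin{itemize}
\item[(a)] $q>2$;
\item[(b)] $q=2$, and for some $M$ every annulus $\{r<|z-c|<Mr\}$ with $c\notin U$ and $r>0$ meets $\C\setminus U$;
\item[(c)] $q>1$, and $U$ is a simply connected domain.
\end{itemize}
All three are cases of Lewis' theorem on sets with uniformly $q$-fat complement \cite{Le}. For (b), see also \cite{An,KS}.

\begin{lem}\label{cutoff}
Conditions \eqref{L} and \eqref{hardy} together imply \eqref{C}.
\end{lem}

\begin{proof}
Let $d_j=\dist(\cdot,F_j)$. Applying \eqref{L} to nearest points gives $\delta_U\le(M+1)(d_1+d_2)$. The function $\chi=(2d_1/(d_1+d_2)-1)_+$ is locally Lipschitz in $U$, vanishes near $E_1$, equals $1$ on $E_2$, and satisfies $|\nabla\chi|\lesssim1/\delta_U$. If $K\subset E_2$ and $u$ is a test function for $\capa_q(K,U)$, then $\chi u$ is one for $\capa_q(K,\Omega_1)$. By \eqref{hardy}, $\|\nabla(\chi u)\|_q\lesssim\|\nabla u\|_q$.
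\end{proof}

\subsection{Necessary conditions for $p<2$}\label{necessity}

Let $0<p<2$. For $w$ in an open set $V$, we measure the cost of a pole at $w$ by
\[
\kappa(w,V)=\inf_h\int_V|h|^p\,dA,
\]
where $h$ is holomorphic in $V\setminus\{w\}$ and has a simple pole with residue $1$ at $w$.

Let $m$ be the largest integer strictly less than $2/p$. From now on, $Q$ denotes a polynomial of the form
\begin{equation}\label{Q}
Q(z)=\begin{cases}(z-c)^m&\text{if }2/p\notin\N,\\ (z-c)^m(z-c'),\quad c'\ne c,&\text{if }2/p\in\N.\end{cases}
\end{equation}
We set
\[
h_{w,Q}(z)=\frac{Q(w)}{(z-w)Q(z)} .
\]
For $p=1$ this is the kernel used by Bers \cite{Be}. Since $mp<2<(1+\deg Q)p$, it belongs to $L^p(\C)$.

If $V$ omits at least two points, let $\lambda_V$ be its hyperbolic density, so that $\lambda_V\le2/\delta_V$. Put
\[
\beta_V(w)=\min\Big\{\Big|\log\frac{|c'-c|}{\delta_V(w)}\Big|:\ c,c'\notin V,\ c'\neq c,\ |w-c|=\delta_V(w)\Big\}.
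\]
The theorem of Beardon and Pommerenke \cite{BP} states that $1/\lambda_V\asymp\delta_V(1+\beta_V)$, with absolute constants. For $p=1$, the next lemma is essentially the comparison of the Teichm\"uller and Poincar\'e densities due to Gardiner and Lakic \cite{GL}.

\begin{lem}\label{pole}
If $2/p\notin\N$, then $\kappa(w,V)\asymp\delta_V(w)^{2-p}$. If $2/p\in\N$, then $\kappa(w,V)=\infty$ when $V$ omits fewer than two points, and otherwise
\[
\kappa(w,V)\asymp\delta_V(w)^{1-p}/\lambda_V(w).
\]
Whenever $\kappa(w,V)$ is finite, there is a $Q$ without zeros in $V$ such that $\|h_{w,Q}\|_{L^p(\C)}^p\lesssim\kappa(w,V)$. The constants depend only on $p$.
\end{lem}

\begin{proof}
Write $\delta=\delta_V(w)$. Since $|(z-w)h(z)|^p$ is subharmonic and equals $1$ at $w$,
\begin{equation}\label{easy}
\int_V|h|^p\,dA\ge2\pi\int_0^\delta s^{1-p}\,ds\asymp\delta^{2-p}.
\end{equation}
In particular $\kappa(w,\C)=\infty$. If $V\neq\C$ and $2/p\notin\N$, take $c\notin V$ nearest to $w$. By scaling, $\|h_{w,Q}\|_p^p$ is a constant times $\delta^{2-p}$, which settles this case.

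Let now $2/p\in\N$, so that $mp=2-p$, and write $\beta=\beta_V(w)$. We must show that $\kappa\asymp\delta^{2-p}(1+\beta)$. Choose $c,c'$ realizing $\beta$, and normalize so that $c=0$ and $|w|=\delta=1$. Then $|w-c'|\ge1$, and $t=|c'|$ satisfies $|\log t|=\beta$.

\emph{Upper bound.} We have
\[
|h_{w,Q}(z)|^p=\frac{|w-c'|^p}{|z-w|^p\,|z|^{2-p}\,|z-c'|^p}.
\]
Suppose $t\le4$. This function is $O(|z-w|^{-p})$ on $D(w,1/2)$ and $O(|z|^{-2-p})$ for $|z|>8$. On the rest of the plane it is $O(|z|^{p-2}|z-c'|^{-p})$, and by scaling the integral of this over $|z|\le8$ is $O(\log(8/t))$.

Suppose $t>4$. For $|z|\le t/2$ the function is $O(|z-w|^{-p}|z|^{p-2})$, which contributes $O(\log t)$. For $|z|>t/2$ it is $O(t^p|z|^{-2}|z-c'|^{-p})$, which contributes $O(1)$. In both cases $\|h_{w,Q}\|_p^p\lesssim1+\beta$.

\emph{Lower bound.} The annulus $\{e^{-\beta}<|z|<e^\beta\}$ lies in $V$. For any competitor $h$, the integral
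\[
\alpha(s)=\frac1{2\pi i}\int_{|z|=s}z^mh(z)\,dz
\]
is constant on $(e^{-\beta},1)$ and on $(1,e^\beta)$, and it jumps by $w^m$ at $s=1$. So $|\alpha|\ge1/2$ on one of these intervals. The corresponding half of the annulus contains $\lfloor\beta\rfloor$ disjoint rings $R_s=\{e^{-1/2}s<|z|<e^{1/2}s\}$. On each of them, the sub-mean value inequality and the relation $(m+1)p=2$ give
\[
2^{-p}\le|\alpha(s)|^p\le s^2\max_{|z|=s}|h|^p\lesssim\int_{R_s}|h|^p\,dA .
\]
With \eqref{easy}, this yields $\kappa\gtrsim1+\beta$. If $V=\C\setminus\{0\}$, the same argument applies with every $\beta$, so $\kappa=\infty$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}(i) and (ii)]
Assume that the pair separates. We claim that
\begin{equation}\label{glue}
\kappa(a,U)\lesssim\kappa(a,U\setminus B)\qquad\text{for all }a\in E_1\text{ and all finite }B\subset E_2 .
\end{equation}
Let $h\in L^p(U)$ be a competitor for the right side. Write $h=f_1+f_2$ on $\Omega$, as in \eqref{omt}. The functions $f_1$ on $\Omega_1$ and $h-f_2$ on $\Omega_2\setminus\{a\}$ are holomorphic and agree on $\Omega$. Together they define a competitor for $\kappa(a,U)$ of norm $O(\|h\|_p)$. This proves \eqref{glue}.

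If $2/p\notin\N$, take $B=\{b\}$. Lemma \ref{pole} gives $\delta_U(a)\lesssim|a-b|$, which is \eqref{L}.

Let $p=2/k$ with $k\ge2$. Suppose first that $U$ omits fewer than two points, so that $\kappa(a,U)=\infty$. If $F_2$ had at least two points, a suitable $B$ would make the right side of \eqref{glue} finite. Thus $F_2$, and by symmetry $F_1$, is a single point. But $A^p(\C\setminus\{c\})=\{0\}$: for $f$ in this space, $(z-c)^kf$ tends to $0$ at $c$ and at $\infty$, by the sub-mean value inequality. Hence $A^p(\Omega)=\{0\}$, which was excluded.

So $U$ omits at least two points. Since $p\le1$ and $\delta_{U\setminus\{b\}}\le\delta_U$, Lemma \ref{pole} and \eqref{glue} give
\[
\lambda_{U\setminus\{b\}}(a)\lesssim\lambda_U(a),\qquad a\in E_1,\ b\in E_2 .
\]
Suppose that $a$ and $b$ lie in the same component of $U$. Let $\tau$ be a universal covering of it by $\D$, with $\tau(0)=a$ and $\tau(t)=b$, where $t=\tanh(d_U(a,b)/2)$. Then
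\[
\frac{\lambda_{U\setminus\{b\}}(a)}{\lambda_U(a)}
=\frac{\lambda_{\D\setminus\tau^{-1}(b)}(0)}2
\ge\frac{\lambda_{\D\setminus\{t\}}(0)}2=\frac{1-t^2}{2t\log(1/t)} .
\]
The last expression tends to infinity as $t\to0$. Hence $t$ is bounded below, which is \eqref{H}.
\end{proof}

\subsection{Sufficient conditions for $p\le1$}

We localize in the manner of Vitushkin \cite{Vi}. Let $V\neq\C$ be open and $0<\eta\le1/10$. A standard Whitney construction gives discs $B_i=D(z_i,r_i)$, with $r_i=\eta\,\delta_V(z_i)$, and a partition of unity $0\le\phi_i\in C_c^\infty(B_i)$ on $V$, with $|\nabla\phi_i|\lesssim1/r_i$. The doubled discs $2B_i$ form a locally finite family in $V$ with bounded overlap. Each $B_i$ meets a bounded number of discs $B_l$, and these satisfy $r_i/2\le r_l\le2r_i$ and $B_l\subset5B_i$.

For $Q$ as in \eqref{Q} and $g\in C_c^\infty(\C)$, put
\[
T_Qg(z)=\frac1{\pi Q(z)}\int\frac{Q(\zeta)g(\zeta)}{z-\zeta}\,dA(\zeta).
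\]
Off the zeros of $Q$ we have $\dbar T_Qg=g$ and $T_Q\dbar g=g$.

Suppose that $Q$ has no zero in $V$, that $f$ is holomorphic in $2B_i$, and that $g\in C_c^\infty(B_i)$ satisfies $|g|\lesssim|f|/r_i$. On $B_i$ we have $|Q|\lesssim|Q(z_i)|$. Also $\int_{B_i}|z-\zeta|^{-1}dA(\zeta)\lesssim r_i^2/|z-z_i|$ for all $z$. Hence $|T_Qg|\lesssim r_i\,|h_{z_i,Q}|\sup_{B_i}|f|$, and the sub-mean value inequality gives
\begin{equation}\label{local}
\|T_Qg\|_{L^p(\C)}^p\lesssim r_i^{p-2}\,\|h_{z_i,Q}\|_{L^p(\C)}^p\int_{2B_i}|f|^p\,dA .
\end{equation}

The next proof follows the usual reduction to a $\dbar$-equation by a cut-off function, as in \cite{HNO,HO}. The difficulty is that \eqref{local} loses the unbounded factor $1+\beta_U(z_i)$. We compensate for it by averaging over the position of the cut.

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(ii)]
By \eqref{H}, $U$ omits at least two points. Let $\varepsilon=\min(1,d_U(E_1,E_2))$ and $\rho=\min(\varepsilon,d_U(\cdot,E_1))$. Thus $\rho=0$ on $E_1$ and $\rho=\varepsilon$ on $E_2$. Take a Whitney cover of $U$ with $\eta=\varepsilon/400$, and put
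\[
\theta_i=30\,r_i\lambda_U(z_i)\le60\eta<\varepsilon/6 .
\]
We claim that $|\rho-\rho(z_i)|\le\theta_i$ on $5B_i$. Let $\sigma:D(z_i,\delta_U(z_i))\to\D$ be an inverse branch of a universal covering, with $\sigma(z_i)=0$. It is univalent, and $|\sigma'(z_i)|=\lambda_U(z_i)/2$. On $5B_i$, Schwarz's lemma gives $|\sigma|\le1/2$, and Koebe's growth theorem gives $|\sigma(z)|\le2\lambda_U(z_i)|z-z_i|$. So $d_U(z,z_i)\le\frac83|\sigma(z)|\le\theta_i$, as claimed.

For $s\in(\varepsilon/3,2\varepsilon/3)$, define
\[
\chi_s=\sum_{\rho(z_l)>s}\phi_l,\qquad I_s=\{i:\ |\rho(z_i)-s|\le\theta_i\}.
\]
If $i\in I_s$, then $0<\rho<\varepsilon$ on $5B_i$, so $5B_i\subset\Omega$. If $i\notin I_s$, then $\chi_s$ is constant on $B_i$: it equals $0$ if $\rho(z_i)<s$, and $1$ otherwise. In particular $\chi_s=0$ near $E_1$ and $\chi_s=1$ near $E_2$.

Let $f\in A^p(\Omega)$, extended by zero. The set of $s$ for which $i\in I_s$ has length at most $2\theta_i$. Therefore
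\[
\int_{\varepsilon/3}^{2\varepsilon/3}\Big(\sum_{i\in I_s}\frac1{\theta_i}\int_{2B_i}|f|^p\,dA\Big)ds\le2\sum_i\int_{2B_i}|f|^p\,dA\lesssim\|f\|_p^p .
\]
Fix $s$ for which the inner sum is finite. For $i\in I_s$, let $Q_i$ be given by Lemma \ref{pole} for $(z_i,U)$, and put $v_i=T_{Q_i}(\phi_if\,\dbar\chi_s)$. By \eqref{local},
\[
\|v_i\|_p^p\lesssim\frac1{\theta_i}\int_{2B_i}|f|^p\,dA .
\]
Since $p\le1$, the series $v=\sum_{i\in I_s}v_i$ converges in $L^p(U)$. Locally in $U$, all but finitely many terms are holomorphic, so the convergence is locally uniform. Hence $v$ is smooth and $\dbar v=f\,\dbar\chi_s$ in $U$. Thus
\[
f_1=(1-\chi_s)f+v\in A^p(\Omega_1),\qquad f_2=\chi_sf-v\in A^p(\Omega_2),
\]
and $f=f_1+f_2$ on $\Omega$.
\end{proof}

For $n$ sets we argue differently. We expand $f$ into rational functions, and then move their poles from one set $F_j$ to the next.

\begin{prop}\label{chain}
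Let $0<p\le1$. If $2/p\notin\N$, assume that all bipartitions satisfy \eqref{L}. If $2/p\in\N$, assume that the $\Omega_j$ are simply connected and that all bipartitions satisfy \eqref{A}. Then the family separates in $A^p$.
\end{prop}

\begin{proof}
We may assume that $\Omega\ne\C$ and that one constant $M>1$ serves for all bipartitions. Take a Whitney cover of $\Omega$ with $\eta=1/10$. Write $\delta_i=\delta_\Omega(z_i)$ and $\Lambda=3(2M)^{n^2+1}$.

Call $Q$ \emph{adapted to $B_i$} if its zeros lie in $\overline D(z_i,\Lambda\delta_i)\setminus\Omega$ and, when $2/p\in\N$, also $|c-c'|\ge\delta_i/2$. After centering at $z_i$ and rescaling by $\delta_i$, the poles of $h_{z_i,Q}$ are then bounded and uniformly separated. So $\|h_{z_i,Q}\|_p^p\lesssim\delta_i^{2-p}$. Let $f\in A^p(\Omega)$ and $g_{il}=f\phi_l\,\dbar\phi_i$. By \eqref{local},
\begin{equation}\label{adapted}
\|T_Qg_{il}\|_{L^p(\C)}^p\lesssim\int_{2B_i}|f|^p\,dA\qquad\text{if $Q$ is adapted to $B_i$.}
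\end{equation}

\textbf{Step 1: expansion.} For each $i$, choose an index $j(i)$ and a point $c_i\in F_{j(i)}$ with $|c_i-z_i|=\delta_i$. If $2/p\in\N$, choose also $c_i'\in F_{j(i)}$ with $|c_i'-c_i|=\delta_i$; it exists because $F_{j(i)}\cup\{\infty\}$ is connected. These points define a polynomial $Q_i$. If $B_l$ meets $B_i$, then $|c_l-z_i|\le3\delta_i$, and both $Q_i$ and $Q_l$ are adapted to $B_i$.

We have $\sum_lg_{il}=\dbar(f\phi_i)$ and $\sum_ig_{il}=0$. Hence $\sum_lT_{Q_i}g_{il}=f\phi_i$ and $\sum_iT_{Q_l}g_{il}=0$. By \eqref{adapted}, the $p$-th powers of the norms of all these terms are summable. We may therefore rearrange, and we obtain
\begin{equation}\label{expansion}
f=\sum_{B_i\cap B_l\ne\emptyset}(T_{Q_i}-T_{Q_l})g_{il}\qquad\text{in }L^p(\Omega).
\end{equation}

\textbf{Step 2: chains.} Fix $i,l$ with $B_i\cap B_l\neq\emptyset$. Join two indices $j,j'$ by an edge if some polynomial adapted to $B_i$ has all its zeros in $F_j\cap F_{j'}$. Let $S$ be the component of $j(i)$ in this graph. We claim that $j(l)\in S$.

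Suppose not. Then $c_i\in F_S$ and $c_l\in F_{S^c}$, and both points lie in $\overline D(z_i,3\delta_i)$. If $2/p\notin\N$, condition \eqref{L} gives a point of $F_S\cap F_{S^c}$ within $(1+4M)\delta_i$ of $z_i$. This is an edge from $S$ to $S^c$, a contradiction.

If $2/p\in\N$, apply \eqref{A} with center $z_i$ and radii $3(2M)^t\delta_i$, $t=0,\dots,n^2$. We get $n^2+1$ points of $F_S\cap F_{S^c}\cap\overline D(z_i,\Lambda\delta_i)$, at mutual distances greater than $\delta_i$. Two of them lie in the same set $F_j\cap F_{j'}$ with $j\in S$ and $j'\notin S$. This is again an edge from $S$ to $S^c$, and the claim follows.

\textbf{Step 3: conclusion.} Take a path $j(i)=j_0,\dots,j_N=j(l)$ with $N<n$. For $1\le t\le N$, let $P_t$ be a polynomial defining the edge between $j_{t-1}$ and $j_t$. Put $P_0=Q_i$ and $P_{N+1}=Q_l$. Then
\[
(T_{Q_i}-T_{Q_l})g_{il}=\sum_{t=0}^N(T_{P_t}-T_{P_{t+1}})g_{il}.
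\]
The zeros of $P_tP_{t+1}$ lie in $F_{j_t}$, so the term of index $t$ is holomorphic in $\Omega_{j_t}$. Its norm is controlled by \eqref{adapted}. Insert these sums in \eqref{expansion}, and collect the terms with $j_t=j$. Since $p\le1$, they form a convergent series in $A^p(\Omega_j)$, and the sums of these $n$ series add up to $f$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Only sufficiency in (i) remains. For $p<1$ it is Proposition \ref{chain} with $n=2$. For $1<p<2$ it follows from (iii), Lemma \ref{cutoff} and case (a) of Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sc}]
Assume \eqref{A}. For $p\le1$, apply Proposition \ref{chain}. For $p=2$, note that \eqref{A} with $c=a$ and $r=|a-b|$ gives \eqref{L}, and that \eqref{A} with $c\in F_1\cap F_2$ gives case (b) of Hardy's inequality. So Lemma \ref{cutoff} and Theorem \ref{main}(iii) apply.

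Conversely, assume that the pair separates. Suppose that $\overline D(c,r)$ meets $F_1$ and $F_2$, and that $R=\{r<|z-c|<e^{3L}r\}$ lies in $U$. We must bound $L$. Since the sets $F_j\cup\{\infty\}$ are connected, every circle in $R$ centered at $c$ meets both $E_1$ and $E_2$.

Let $p\le1$. The complement of $\Omega$ is infinite, so $A^p(\Omega)$ contains non-zero rational functions, and \eqref{H} holds. The core circle of $R$ has length $2\pi^2/(3L)$ in the hyperbolic metric of $R$, which dominates that of $U$. Hence $d_U(E_1,E_2)\le2\pi^2/(3L)$, and $L$ is bounded.

Let $p=2$, and put $K=F_2\cap\{e^Lr\le|z-c|\le e^{2L}r\}$. A function which is piecewise linear in $\log|z-c|$ gives $\capa_2(K,U)\le8\pi/L$. On the other hand, a test function $u$ for $\capa_2(K,\Omega_1)$ oscillates by at least $1$ on each circle $|z-c|=s$ with $e^Lr\le s\le e^{2L}r$. So the integral of $|\nabla u|^2$ over almost every such circle is at least $1/(2\pi s)$. Thus $\capa_2(K,\Omega_1)\ge L/(2\pi)$, and (C$_2$) bounds $L$.
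\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
The case $p>1$ was proved above. Let $p\le1$, and assume that all bipartitions separate. By Theorem \ref{main}(i) or Theorem \ref{sc}, the hypotheses of Proposition \ref{chain} are satisfied.
\end{proof}

\section{Convex sets and examples}\label{applications}

\subsection{Convex sets}

\begin{proof}[Proof of Theorem \ref{convex}]
By Theorem \ref{many}, it suffices to treat two convex sets. Their union $U$ is star-shaped, hence simply connected.

If \eqref{L} holds and $\overline D(c,r)$ meets $F_1$ and $F_2$, then $F_1\cap F_2$ meets $\overline D(c,(2M+1)r)$, and hence the boundary of this disc. So \eqref{L} and \eqref{A} are equivalent here. Theorems \ref{main}(i) and \ref{sc} now settle the range $p\le2$. For $p>2$, sufficiency follows from Lemma \ref{cutoff} and case (c) of Hardy's inequality.

It remains to deduce \eqref{L} from \eqref{C}. Let $a\in E_1$, $b\in E_2$ and $\varepsilon=|a-b|$. We show that $4\varepsilon\le d<\delta_U(b)$ implies $d\lesssim\varepsilon$. This gives $\delta_U(b)\lesssim\varepsilon$, and hence \eqref{L}.

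By convexity, we can choose coordinates $x+iy$ such that $b=0$ and $\{y\le0\}\subset F_2$. Likewise $F_1$ contains a line through $a$. Follow this line from $a$ in a direction in which $y$ does not increase. Inside $\overline D(0,d)\subset U$ it cannot meet $F_2$, so it stays in the strip $0<y\le\varepsilon$ until it leaves the disc. The projection of this segment on the real axis therefore contains one of the intervals $\pm[d/4,d/2]$. Call this interval $K$; it lies in $E_2$.

A test function for $\capa_q(K,\Omega_1)$ drops from at least $1$ to $0$ along a vertical segment of length at most $\varepsilon$ above each point of $K$. By H\"older's inequality and \eqref{C},
\[
\tfrac14d\,\varepsilon^{1-q}\le\capa_q(K,\Omega_1)\lesssim\capa_q(K,U)\lesssim d^{2-q}.
\]
Since $q>1$, we get $d\lesssim\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polygon}]
Each bipartition consists of two convex sets with intersection $\Omega$. So for the first assertion it suffices to check \eqref{L} when $n=2$.

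Let $a\in E_1$, $b\in E_2$, and let $D(z_0,r)\subset\Omega$ be a disc to be chosen. The gauge $\mu_j$ of $\Omega_j$ with center $z_0$ is $1/r$-Lipschitz, and $\Omega_j=\{\mu_j<1\}$. The function $\mu_1-\mu_2$ is positive at $a$ and negative at $b$. Hence there is $w\in[a,b]$ with
\[
\mu:=\mu_1(w)=\mu_2(w)\ge1-|a-b|/r .
\]
If $\mu\ge1$, then $w\in F_1\cap F_2$ and we are done. If $0<\mu<1$, then $w'=z_0+(w-z_0)/\mu$ belongs to $F_1\cap F_2\cap\overline\Omega$, and
\[
|w'-w|=(1-\mu)|w'-z_0|\le\frac{|w'-z_0|}r\,|a-b| .
\]
It is thus enough to choose the disc so that $\mu>0$ and $|w'-z_0|\lesssim r$.

If $\Omega$ is bounded, fix $D(z_*,2r)\subset\Omega$ once and for all, and take $z_0\in D(z_*,r)$ off the segment $[a,b]$. Then $w\ne z_0$, so $\mu>0$ because $\Omega$ contains no half line. Also $|w'-z_0|\le\operatorname{diam}\Omega$. If $\Omega$ contains a sector, take $r=1+|a|+2|a-b|$ and a disc in the sector with $|z_0|\lesssim r$. Then $\mu\ge1/2$ and $|w'-z_0|\le2|w-z_0|\lesssim r$.

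Now let the $\Omega_j$ be half planes with inner unit normals $\nu_j$, and suppose that $\Omega$ is unbounded and contains no sector. Then $\Omega$ contains a half line, and after a rotation $\operatorname{Re}\nu_j\ge0$ for all $j$. Both $i$ and $-i$ occur among the normals, since otherwise $\Omega$ would contain a sector.

Let $S=\{j:\nu_j=i\}$, so that $F_S=\{y\le t\}$ for some $t$. The union of the $F_j$ with $\nu_j=-i$ is $\{y\ge t'\}$, with $t'>t$. Hence $F_S\cap F_{S^c}$ is contained in the union of the $F_j$ with $\operatorname{Re}\nu_j>0$. The points $x+it\in F_S$ and $x+it'\in F_{S^c}$ are a fixed distance apart, while their distance to this union tends to infinity as $x\to+\infty$. So \eqref{L} fails for this bipartition.
\end{proof}

\subsection{Remarks on the exceptional exponents}\label{examples}

\subsubsection{Poincar\'e's pair}

Let $F_1=(-\infty,0]$ and $F_2=[0,\infty)$. Bounded separation fails for this pair \cite{HN}. Here \eqref{L} holds and \eqref{A} does not. For $q<2$, \eqref{hardy} is the classical Hardy inequality with weight $|z|^{-q}$. By Theorems \ref{main} and \ref{sc} and Lemma \ref{cutoff}, the pair separates in $A^p$ if and only if $2/p\notin\N$.

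\subsubsection{The assumption in Theorem \ref{many} is needed}

Let $p=2/k$ with $k\ge2$. If $V$ is the complement of $N\ge2$ points $c_j$, then $A^p(V)$ consists of the functions $P/\prod_j(z-c_j)^{k-1}$, where $P$ is a polynomial of degree less than $N(k-1)-k$. So $\dim A^p(V)=N(k-1)-k$.

Take $n=k+1$ distinct points and $F_j=\{c_j,c_{j+1}\}$, with $c_{n+1}=c_1$. For each bipartition, $F_S\cap F_{S^c}$ has at least two points and the two differences are finite. So \eqref{H} holds, and every bipartition separates. The family does not, because
\[
\sum_j\dim A^p(\Omega_j)=(k+1)(k-2)<k^2-k-1=\dim A^p(\Omega).
\]

\subsubsection{An algebraic obstruction in $A^1$}

For a finite set $F$, the space $A^1(\C\setminus F)$ consists of the sums $\sum_{c\in F}\alpha_c/(z-c)$ with $\sum\alpha_c=\sum c\,\alpha_c=0$. By duality, the complements of finite sets $F_j$ separate in $A^1$ if and only if every function which is complex affine on each $F_j$ is complex affine on their union. Take $x\notin\{1,\dots,5\}$ and
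\[
F_1=\{1,2,4\},\quad F_2=\{1,3,5\},\quad F_3=\{2,3,x\},\quad F_4=\{4,5,x\}.
\]
After subtracting an affine function, such a function is given on these four sets by $0$, $t(z-1)$, $2t(z-2)$ and $4t(z-4)$, for some $t\in\C$. The last two expressions agree at $x$ exactly when $t(x-6)=0$. So the family separates in $A^1$ if and only if $x\ne6$. For four arbitrary open sets, separation in $A^1$ is therefore not preserved by bi-Lipschitz maps of the plane, even by those close to the identity.

\end{document}
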